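# Klee's theorem for Bregman distances holds exactly in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any Legendre function on a reflexive Banach space $X$. We prove that every set with unique Bregman farthest points is a singleton if and only if $\dim X<\infty$. This holds for both the left and the right distance. In separable infinite-dimensional spaces, the left counterexamples can be convex bodies squeezed between two arbitrarily close Bregman balls. The same construction gives nonconvex Bregman–Chebyshev sets. It also gives nonconvex Chebyshev sets for the norm of every infinite-dimensional reflexive strictly convex space, and convex bodies with unique farthest points in $\ell_p$ and $L_p[0,1]$ for $2\le p<\infty$.

## 1. Introduction

All spaces are real. Let $X$ be a Banach space, and let $f\colon X\to(-\infty,+\infty]$ be convex, lower semicontinuous (lsc), and Gâteaux differentiable on $U=\operatorname{int}\operatorname{dom}f\ne\emptyset$. The *Bregman distance* is
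$$D(x,y)=D_f(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle\qquad(x\in X,\ y\in U).$$
A nonempty set $C\subset U$ is *left Klee* if, for every $y\in U$, the function $D(\cdot,y)$ attains its supremum over $C$ at exactly one point. *Right Klee* sets are defined using $D(y,\cdot)$. *Left Chebyshev* sets are defined using the infimum of $D(\cdot,y)$.

We use Legendre functions in the sense of Bauschke, Borwein and Combettes [2]. In $\mathbb R^n$ these are Rockafellar's functions of Legendre type. We need the following facts from [2, Section 5]. If $X$ is reflexive and $f$ is Legendre, then:

- $f^*$ is Legendre;
- $f$ is Gâteaux differentiable and strictly convex on $U=\operatorname{dom}\partial f$;
- $\nabla f$ is a bijection from $U$ onto $U^*=\operatorname{int}\operatorname{dom}f^*$, with inverse $\nabla f^*$.

Since $D_f(x,y)=D_{f^*}(\nabla f(y),\nabla f(x))$ on $U\times U$, it follows that
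$$C\text{ is right Klee for }f\iff\nabla f(C)\text{ is left Klee for }f^*.\tag{1}$$

### Previous results

Klee [9] proved that a subset of a Euclidean space with unique farthest points is a singleton. Bauschke, Wang, Ye and Yuan [5, Theorem 4.4] proved the same for compact left Klee sets of a supercoercive Legendre function on $\mathbb R^n$. Bauschke, Macklem, Sewell and Wang [3, Theorem 3.2] proved it for compact right Klee sets of any Legendre function on $\mathbb R^n$. Bauschke, Macklem and Wang [4, Section 4] then removed supercoercivity from the left version. See also [10] on the noncoercive case.

In infinite dimensions, Johnson [8] constructed a nonconvex Chebyshev set in an incomplete inner product space. Very recently, Bardamov and Skvortsov [1] constructed one in every infinite-dimensional Hilbert space. By the Ficken–Klee inversion argument [9], a Hilbert space with a nonconvex Chebyshev set also contains a non-singleton set with unique farthest points. So Klee's theorem is known to fail for $f=\frac12\|\cdot\|^2$ on infinite-dimensional Hilbert spaces. The constructions in [1] and the inversion argument both use the inner product.

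### New results

**Theorem A.** *Let $f$ be a Legendre function on a reflexive Banach space $X$. The following are equivalent.*

1. *$X$ is finite-dimensional.*
2. *Every left Klee set is a singleton.*
3. *Every right Klee set is a singleton.*

*If $\dim X=\infty$, the counterexamples to 2 and 3 can be chosen closed and bounded, and the counterexample to 2 can also be chosen convex.*

In finite dimensions, no closedness or boundedness of the set is assumed. This is a modest extension of [3, 4, 5], and I have not been able to compare it with [10]. The main contribution is the converse, for every Legendre function. It follows from a more precise statement.

**Theorem B.** *Let $X$ be a Banach space. Let $f$ be lsc and convex, and Gâteaux differentiable and strictly convex on $U$. Let $x_0\in U$, and let $Y\subset X$ be a closed, separable, infinite-dimensional reflexive subspace. Put*
$$B_t=\{x\in x_0+Y: D(x,x_0)\le t\}.$$
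*Suppose that $B_R$ is bounded and contained in $U$. Then for every $0<r<R$ there exist*

1. *a closed convex left Klee set $C$ with $B_r\subset C\subset B_R$;*
2. *a closed nonconvex left Chebyshev set $A\subset B_R\setminus B_r$.*

*One can take*
$$C=\{x\in B_R: D(x,x_0)+\varphi(x-x_0)\le (r+R)/2\},$$
*where $\varphi$ is convex, of class $C^\infty$, and arbitrarily small in any prescribed $C^m$ norm.*

Even in $\ell_2$ this goes beyond [1]. It gives convex bodies with unique farthest points that have $C^\infty$ boundary and are arbitrarily $C^m$-close to the unit ball.

The construction also applies to distances given by norms.

**Theorem C.** *Let $X$ be an infinite-dimensional reflexive strictly convex Banach space, and let $0<\varepsilon<1$.*

1. *There is a closed nonconvex set $A\subset X$, with convex complement, in which every point of $X$ has exactly one nearest point. If $X$ is separable, $X\setminus A$ can be chosen between the open balls of radii $1$ and $1+\varepsilon$ about $0$.*
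2. *Suppose that $X$ is separable and $2$-uniformly smooth. Then there is a closed convex set $C$, with $(1-\varepsilon)B_X\subset C\subset B_X$, in which every point of $X$ has exactly one farthest point.*

Here $B_X$ is the closed unit ball. Part 1 covers $\ell_p$ and $L_p[0,1]$ for $1<p<\infty$, and part 2 covers them for $2\le p<\infty$.

### Method and credit

We build a convex function whose flat pieces inside a level set of $f$ reach the boundary exactly once. For the Hilbert ball, a potential of this kind is the basis of [1, Proposition 2.1], and our deduction of Theorem C(1) adapts that proposition. The use of new dimensions to remove ambiguities goes back to [8].

Our construction of the potential differs from those in [1] and uses no orthogonality. We alternate two operations. The first cuts the untreated region into flat pieces of finite codimension. The second gives each sufficiently deep piece one boundary point, in a direction that tends weakly to zero where the codimension changes. The smooth gauge in Step 2 below is Kuiper's device for renorming $c_0$; see [6].

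## 2. Finite dimensions

The following proof combines the ray argument of [5, Proposition 3.1] with a Chebyshev centre argument, as in [3].

**Proposition 1.** *If $f$ is Legendre on $\mathbb R^n$, then every left Klee set $C\subset U$ is a singleton.*

*Proof.* Put $\psi(s)=\sup_{c\in C}(f(c)-\langle s,c\rangle)$. For $s\in U^*$ the supremum is attained at exactly one point $Q(s)$. For such $s$, the function $f-s$ has bounded sublevel sets. Hence $C$ is bounded and $f$ is bounded on $C$. The closure $\Gamma$ of $\{(c,f(c)):c\in C\}$ is therefore compact, and
$$\psi(s)=\max_{(b,t)\in\Gamma}\,(t-\langle s,b\rangle)\qquad(s\in\mathbb R^n).$$

Fix $s\in U^*$ and a maximizer $(b,t)\in\Gamma$. We claim that $b=Q(s)$.

Suppose that $b\notin U$. Choose $\nu$ with $\langle\nu,b-c\rangle>0$ for all $c\in U$, and choose $\tau>0$ with $s'=s-\tau\nu\in U^*$. Every $c\in C$ satisfies
$$f(c)-\langle s',c\rangle<\psi(s)+\tau\langle\nu,b\rangle=t-\langle s',b\rangle\le\psi(s').$$
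This contradicts the existence of $Q(s')$. So $b\in U$, and $t=f(b)$ by continuity.

Now choose $\tau>0$ with $s'=s+\tau(s-\nabla f(b))\in U^*$, and put $c=Q(s')$. Then
$$0\le f(c)-f(b)-\langle s',c-b\rangle=(1+\tau)\big(f(c)-\langle s,c\rangle-\psi(s)\big)-\tau D(c,b)\le-\tau D(c,b).$$
Thus $b=c\in C$, and so $b=Q(s)$.

By the formula for the subdifferential of a maximum over a compact set, $\partial\psi(s)=\{-Q(s)\}$ for $s\in U^*$.

Fix $c_0\in C$. The lsc function $f^*+\psi$ dominates $f^*-\langle\cdot,c_0\rangle+f(c_0)$, which is coercive because $c_0\in U$. So $f^*+\psi$ has a minimizer $s$, and $0\in\partial f^*(s)+\partial\psi(s)$. Hence $s\in U^*$, and $y=\nabla f^*(s)$ equals $Q(s)$. Therefore $\sup_C D(\cdot,y)=D(y,y)=0$, and $C=\{y\}$. ∎

## 3. The construction

This section has its own standing assumptions.

- $Y$ is a separable infinite-dimensional reflexive space.
- $f\colon Y\to[0,+\infty]$ is lsc and convex, and $f(0)=0$.
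- $0<r<R$, the set $B=\{f\le R\}$ is bounded, and $f$ is continuous at every point of $B$.
- $W$ is a closed ball about $0$ containing $B$ in its interior.
- $\sigma\in\{-1,0,1\}$.

The ball $W$ is compact and metrizable in the weak topology. We shall use the following observation.

**(Ray)** *If $f(b)<\mu\le R$ and $v\ne0$, there is exactly one $t>0$ with $f(b+tv)=\mu$.*

Indeed, $\{t\ge0:f(b+tv)\le\mu\}$ is a compact interval. Continuity gives equality at its right endpoint, and convexity gives strict inequality before that endpoint.

Let $\mathcal A$ be the space of weakly continuous functions $W\to\mathbb R$ that are Fréchet $C^\infty$ on $\operatorname{int}W$, with each derivative bounded. Put
$$\|\varphi\|_m=\max_{0\le k\le m}\ \sup_{\operatorname{int}W}\|\varphi^{(k)}\|.$$
A $C^\infty$ function on $\mathbb R^n$, composed with $n$ members of $\mathcal A$, is in $\mathcal A$. So is the sum of a series in $\mathcal A$ that converges absolutely in every $\|\cdot\|_m$.

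For $\varphi\in\mathcal A$ define the *slack*
$$\delta_\varphi=r+\sigma\varphi-f\colon W\to[-\infty,\infty).$$
It is weakly upper semicontinuous. If $0\le\varphi\le R-r$, then $\{\delta_\varphi\ge0\}\subset B$.

**Theorem 2.** *Let $m\in\mathbb N$ and $0<\varepsilon\le R-r$. There is a convex $\varphi\in\mathcal A$, with $\varphi\ge0$, $\varphi(0)=0$ and $\|\varphi\|_m\le\varepsilon$, that has the following property. Whenever $\delta_\varphi(x)>0$, the function $\delta_\varphi$ is nonnegative on*
$$E(x)=\{y\in W:\varphi(y)=\varphi(x)+\langle\nabla\varphi(x),y-x\rangle\}$$
*and has exactly one zero there.*

### 3.1 Notation and the inductive step

Fix a norm dense sequence $(u_i)$ in $Y^*$, and put
$$Y_n=\bigcap_{i\le n}\ker u_i,\qquad F_n(x)=W\cap(x+Y_n).$$
Each $Y_n$ is infinite-dimensional, so its unit sphere is path connected. Choose unit vectors $v(n)\in Y_n$, and join $v(n)$ to $v(n+1)$ within the unit sphere of $Y_n$. This gives a norm continuous path $v\colon[1,\infty)\to Y$ with
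$$\|v(t)\|=1,\qquad v(t)\in Y_n\ \text{ for }t\ge n,\qquad v(t)\rightharpoonup0\ \text{ as }t\to\infty.\tag{2}$$

Write
$$\Delta\varphi(x,y)=\tfrac12\big(\varphi(x)+\varphi(y)\big)-\varphi\big(\tfrac{x+y}2\big).$$
For convex $\varphi$, this vanishes exactly when $\varphi$ is affine on $[x,y]$.

A *state* is a triple $(\varphi,\mathcal P,G)$. Here $\varphi\in\mathcal A$ is convex with $0\le\varphi\le R-r$, $\mathcal P$ is a partition of $W$ into convex sets, and $G\subset W$ is nonempty and weakly closed. The nonempty sets $P\cap G$ with $P\in\mathcal P$ are called the *cells* of the state. We require three conditions.

- **(S1)** $\varphi$ is constant on each member of $\mathcal P$, and $\Delta\varphi(x,y)>0$ whenever $x$ and $y$ lie in different members.
- **(S2)** Each cell is convex. On each cell, $\delta_\varphi$ is nonnegative and has exactly one zero.
- **(S3)** For every weakly compact $K\subset W\setminus G$ there is $n$ such that $\varphi$ is constant on $F_n(x)$ for every $x\in K$.

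**Lemma 3.** *Let $(\varphi,\mathcal P,G)$ be a state. Let $m\in\mathbb N$ and $\eta,\theta>0$, with $\max\varphi+\theta\le R-r$. Then there is a state $(\varphi^+,\mathcal P^+,G^+)$ such that*

1. *$\varphi^+\ge\varphi$, $\varphi^+=\varphi$ on $G$, and $\|\varphi^+-\varphi\|_m\le\theta$;*
2. *every cell of the old state is a member of $\mathcal P^+$;*
3. *$G^+\supset G\cup\{\delta_{\varphi^+}\ge\eta\}$.*

### 3.2 Proof of Lemma 3

**Step 1. Separation.** We show that for each $x\in W\setminus G$ there is a continuous affine function $a$ with
$$a<\varphi\ \text{ on }G,\qquad a(x)>\varphi(x).\tag{3}$$

The function $\varphi$ is convex and Lipschitz on $W$, so it has a convex Lipschitz extension to $Y$. Hence there is a continuous affine $\ell$ with $\ell\le\varphi$ on $W$ and $\ell(x)=\varphi(x)$.

The set $\{\varphi=\ell\}$ is convex, and by (S1) it lies in one member of $\mathcal P$. By (S2), the weakly compact set $G\cap\{\varphi=\ell\}$ is therefore convex, possibly empty. It does not contain $x$. Choose a continuous affine $\ell'$ that is negative on this set and positive at $x$.

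On the weakly compact set $G\cap\{\ell'\ge0\}$, the function $\varphi-\ell$ is bounded below by a positive constant. Thus $a=\ell+t\ell'$ satisfies (3) for small $t>0$.

By weak compactness of $G$, (3) survives uniformly small perturbations of $a$. So we may take $a$ of the form $u_l+q$ with $q\in\mathbb Q$. Let $a_1,a_2,\dots$ list all functions of this form that are at most $\varphi$ on $G$. Choose $0<\lambda_i\le2^{-i}$ so small that
$$\rho_i=\lambda_i(a_i-\varphi)\quad\text{satisfies}\quad|\rho_i|\le2^{-i-1}\ \text{ on }W.$$
Then $\rho=(\rho_i)\colon W\to\ell_1$ is weak-to-norm continuous, and $G=\{x:\rho_i(x)\le0\text{ for all }i\}$.

**Step 2. A gauge for $G$.** Fix a convex $C^\infty$ function $\Theta\colon\mathbb R\to[0,\infty)$ that vanishes exactly on $(-\infty,\frac12]$ and has $\Theta(1)=1$. For $\xi\in\ell_1$ put
$$N(\xi)=\inf\Big\{t>0:\sum_i\Theta(\xi_i/t)\le1\Big\}.$$
This is the Minkowski functional of a convex set, so it is sublinear. Moreover,
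$$\sup_i\xi_i^+\le N(\xi)\le\sum_i\xi_i^+,$$
so $N$ is $1$-Lipschitz.

For $t>0$, we have $N(\xi)=t$ if and only if $\sum_i\Theta(\xi_i/t)=1$. This has two consequences.

- By the implicit function theorem, the restriction of $N$ to each $\mathbb R^k$ is $C^\infty$ where it is positive.
- If $N(\xi)\ge\tau>0$, and $\xi'$ differs from $\xi$ only in coordinates where both are at most $\tau/2$, then $N(\xi')=N(\xi)$.

Put $g=N\circ\rho$. Then $g$ is weakly continuous, $0\le g\le\frac12$, and $g^{-1}(0)=G$. For $x,y\in W$ we have
$$\rho\big(\tfrac{x+y}2\big)=\tfrac12\big(\rho(x)+\rho(y)\big)+\Delta\varphi(x,y)\,(\lambda_i)_i.$$
Since $\sum\lambda_i\le1$, sublinearity gives
$$g\big(\tfrac{x+y}2\big)\le\tfrac12\big(g(x)+g(y)\big)+\Delta\varphi(x,y).\tag{4}$$
For $j\ge1$ put $g_j=N(\rho_1,\dots,\rho_{j+2},0,0,\dots)$. By the second consequence above,
$$g=g_j\quad\text{wherever either function is at least }2^{-j-3}.\tag{5}$$

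Using (S3), choose $n_1<n_2<\cdots$ such that the linear parts of $a_1,\dots,a_{j+2}$ vanish on $Y_{n_j}$, and $\varphi$ is constant on $F_{n_j}(x)$ whenever $g(x)\ge2^{-j}$. Write
$$\Phi_j(x)=F_{n_j}(x),\qquad\pi_j=(u_1,\dots,u_{n_j})\colon Y\to\mathbb R^{n_j},\qquad S_j=\{2^{-j}\le g<2^{1-j}\}.$$
If $g(x)\ge2^{-j}$, then $g_j$ is constant on $\Phi_j(x)$. By (5),
$$\varphi\text{ and }g\text{ are constant on }\Phi_j(x)\text{ whenever }g(x)\ge2^{-j}.\tag{6}$$

The layers $S_j$, $j\ge1$, partition $W\setminus G$. By (6), each $S_j$ is partitioned by the *fibres* $\Phi_j(x)$, $x\in S_j$. Let $\mathcal P^+$ consist of all these fibres together with the old cells. It is a partition of $W$ into convex sets, and assertion 2 holds.

**Step 3. The function $\varphi^+$.** Choose $\alpha_j,\gamma_j\in C^\infty(\mathbb R)$ such that

- $\alpha_j=0$ on $(-\infty,2^{-j-2}]$ and $\alpha_j''>0$ on $(2^{-j-2},\infty)$;
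- $\gamma_j\ne0$ exactly on $(2^{-j-1},2^{1-j})$.

For $\kappa_j>0$, with $|\cdot|$ the Euclidean norm, put
$$H_j(t,x)=\alpha_j(t)+\kappa_j\gamma_j(t)^2|\pi_jx|^2.$$
The second derivative of $H_j$ at $(t,x)$ in the direction $(\tau,w)$ is
$$\alpha_j''\tau^2+\kappa_j\Big[(\gamma_j^2)''|\pi_jx|^2\tau^2+8\gamma_j\gamma_j'\tau\langle\pi_jx,\pi_jw\rangle+2\gamma_j^2|\pi_jw|^2\Big].$$
The middle term in the bracket has absolute value at most
$$\gamma_j^2|\pi_jw|^2+16(\gamma_j')^2|\pi_jx|^2\tau^2.$$
On the compact support of $\gamma_j$, both $\alpha_j'$ and $\alpha_j''$ are bounded below by positive constants. Also $\pi_j$ is bounded on $W$. So we can fix $\kappa_j$ so small that, on $[0,1]\times W$,
$$\partial_tH_j\ge0,\qquad H_j''(t,x)\big[(\tau,w),(\tau,w)\big]\ge\kappa_j\gamma_j(t)^2|\pi_jw|^2.\tag{7}$$
In particular $H_j$ is convex there.

Put $h_j(x)=H_j(g(x),x)$. This function is nonnegative and vanishes on $G$. Since $H_j=0$ for $t\le2^{-j-2}$, (5) gives $h_j(x)=H_j(g_j(x),x)$. The function
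$$(\xi,p)\mapsto\alpha_j(N(\xi))+\kappa_j\gamma_j(N(\xi))^2|p|^2$$
is $C^\infty$ on $\mathbb R^{j+2}\times\mathbb R^{n_j}$, because it vanishes near $\{N=0\}$. Hence $h_j\in\mathcal A$.

Let $\Lambda_j=\sup_{[0,1]\times W}\partial_tH_j$. Choose $\omega_j>0$ with
$$\omega_j\|h_j\|_{m+j}\le2^{-j}\theta,\qquad\omega_j\Lambda_j\le2^{-j-1},$$
and set
$$\varphi^+=\varphi+\sum_{j\ge1}\omega_jh_j.$$
Then $\varphi^+\in\mathcal A$, $0\le\varphi^+\le R-r$, and assertion 1 holds.

We next prove convexity. Let $x,y\in W$, and put $\bar x=\frac12(x+y)$ and $\bar t=\frac12(g(x)+g(y))$. By (4) and $0\le\partial_tH_j\le\Lambda_j$,
$$h_j(\bar x)\le H_j(\bar t,\bar x)+\Lambda_j\,\Delta\varphi(x,y).$$
Consequently
$$\Delta\varphi^+(x,y)\ge\tfrac12\Delta\varphi(x,y)+\sum_j\omega_j\,\Delta H_j\big((g(x),x),(g(y),y)\big).\tag{8}$$
All terms on the right are nonnegative. So the continuous function $\varphi^+$ is convex.

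Suppose that $\Delta\varphi^+(x,y)=0$. Then every term on the right of (8) vanishes. If $x,y\in G$, they lie in one old cell, by (S1). Otherwise we may assume $x\in S_j$ for some $j$. The function $H_j$ is affine on the segment from $(g(x),x)$ to $(g(y),y)$, and $\gamma_j(g(x))\ne0$. So (7) gives $\pi_j(y-x)=0$, that is, $y\in\Phi_j(x)$. In both cases $x$ and $y$ lie in one member of $\mathcal P^+$.

Now let $g(x)\ge2^{-j}$. On $\Phi_j(x)$, the functions $\varphi$, $g$ and $\pi_i$ for $i\le j$ are constant, while $\gamma_i\circ g=0$ for $i>j$. Hence
$$\varphi^+\text{ is constant on }\Phi_j(x)\text{ whenever }g(x)\ge2^{-j}.\tag{9}$$
Also $\varphi^+=\varphi$ is constant on each old cell. This proves (S1) for $(\varphi^+,\mathcal P^+)$.

The function $g$ is bounded away from zero on every weakly compact set disjoint from $G$. So (9) also gives (S3) for $\varphi^+$ and any $G^+\supset G$.

**Step 4. The new cells.** Write $\delta=\delta_{\varphi^+}$, and put
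$$L=\{\delta\ge\eta\},\qquad L'=\{\delta\ge\eta/2\},\qquad Z_j=\pi_j(S_j\cap L).$$
The sets $L\subset L'\subset B$ are weakly compact.

Fix $j$. For $z\in Z_j$, the set $P_z=W\cap\pi_j^{-1}(z)$ is a fibre in $S_j$. On it, $g$ and $r+\sigma\varphi^+$ take constant values, which we call $\hat g(z)$ and $\mu(z)$. Note that $\mu(z)\le R$.

Both $\hat g$ and $\mu$ are continuous on $Z_j$. Indeed, if $z_i\to z$ in $Z_j$ and $x_i\in P_{z_i}$, then every weak cluster point of $(x_i)$ lies in $P_z$, and $g$ and $\varphi^+$ are weakly continuous.

There is a norm continuous map $b\colon Z_j\to Y$ with
$$\pi_jb(z)=z,\qquad f(b(z))<\mu(z)-\eta/2.\tag{10}$$
To see this, let $I\colon\pi_j(Y)\to Y$ be a linear right inverse of $\pi_j$. Given $z_0\in Z_j$, pick $x\in P_{z_0}\cap L$. Since $f$ is continuous at $x$, the map $z\mapsto x+I(z-z_0)$ satisfies (10) near $z_0$. Glue these local maps with a locally finite partition of unity on the metric space $Z_j$. Convexity of $f$ preserves (10).

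By (10), $b(z)\in P_z\cap L'$. Using (Ray), define
$$c(z)=b(z)+t(z)\,v\Big(n_j+\frac1{2^{1-j}-\hat g(z)}\Big),\tag{11}$$
where $t(z)>0$ is determined by $f(c(z))=\mu(z)$. Then $c(z)\in B$. By (2), $c(z)\in P_z$, and so $\delta(c(z))=0$. Also $t(z)\le\operatorname{diam}W$.

The map $c$ is norm continuous on $Z_j$. Indeed, suppose that $z_i\to z$ in $Z_j$ and that $t(z_i)\to t$ along a subsequence. Along it, $c(z_i)$ converges in norm to a point of $B$, where $f$ is continuous and hence equals $\mu(z)$. Uniqueness in (Ray) gives $t=t(z)$.

Now put
$$E_z=\operatorname{conv}\big((P_z\cap L')\cup\{c(z)\}\big)\subset P_z,\qquad G^+=G\cup\bigcup_{j\ge1}\ \bigcup_{z\in Z_j}E_z.$$
On $P_z$ the function $\delta=\mu(z)-f$ is concave. So $P_z\cap L'$ is convex, and $\delta>0$ on $E_z\setminus\{c(z)\}$. The cells of $(\varphi^+,\mathcal P^+,G^+)$ are the sets $E_z$ and the old cells, on which the slack has not changed. This proves (S2). Assertion 3 holds because $L\subset G^+$.

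**Step 5. The set $G^+$ is weakly closed.** Let $x_i\in G^+$ and $x_i\rightharpoonup x$. If $g(x)=0$, then $x\in G$.

Suppose that $g(x)>0$. After passing to a subsequence, all $x_i$ lie in one layer $S_j$. Write
$$x_i=(1-\beta_i)y_i+\beta_ic(z_i),\qquad z_i\in Z_j,\quad y_i\in P_{z_i}\cap L',\quad\beta_i\in[0,1],$$
and pick $l_i\in P_{z_i}\cap L$. We have $z_i\to z:=\pi_jx$. Passing to a further subsequence, we may assume that
$$\beta_i\to\beta,\qquad y_i\rightharpoonup y\in L',\qquad b(z_i)\rightharpoonup\bar b\in L',\qquad l_i\rightharpoonup l\in L.$$
The points $y,\bar b,l$ lie in $\Phi_j(x)$, and $2^{-j}\le g(x)\le2^{1-j}$. There are two cases.

*Case $g(x)<2^{1-j}$.* Then $l\in\Phi_j(x)\subset S_j$, so $z\in Z_j$. Continuity of $c$ gives $x=(1-\beta)y+\beta c(z)\in E_z$.

*Case $g(x)=2^{1-j}$.* Since $g\le\frac12$, we have $j\ge2$ and $x\in S_{j-1}$. Because $\hat g(z_i)=g(x_i)\to2^{1-j}$, formulas (2) and (11) give $c(z_i)\rightharpoonup\bar b$. Thus $x=(1-\beta)y+\beta\bar b$. Now
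$$y,\bar b,l\in\Phi_j(x)\subset\Phi_{j-1}(x)\subset S_{j-1}.$$
The point $l$ shows that $z'=\pi_{j-1}x$ belongs to $Z_{j-1}$. Both $y$ and $\bar b$ lie in the convex set $P_{z'}\cap L'$, so $x\in E_{z'}$.

In both cases $x\in G^+$. This proves Lemma 3. ∎

### 3.3 Proof of Theorem 2

By (Ray), there is a point $c$ with $f(c)=r$. Then $\varphi_0=0$, $\mathcal P_0=\{W\}$ and $G_0=[0,c]$ form a state. Repeated use of Lemma 3 gives states $(\varphi_k,\mathcal P_k,G_k)$ with
$$\|\varphi_k-\varphi_{k-1}\|_{m+k}\le2^{-k}\varepsilon,\qquad G_k\supset G_{k-1}\cup\{\delta_{\varphi_k}\ge2^{-k}\}\qquad(k\ge1).$$
The limit $\varphi=\lim\varphi_k$ is convex, belongs to $\mathcal A$, and satisfies $\|\varphi\|_m\le\varepsilon$. Moreover $\varphi\ge\varphi_k$, with equality on $G_k$. In particular $\varphi\ge0$ and $\varphi(0)=0$.

Let $\delta_\varphi(x)>0$. Then $\delta_{\varphi_k}(x)\ge2^{-k}$ for some $k\ge1$, so $x\in G_k$. Let $E$ be the cell of the $k$-th state that contains $x$. Since $\delta_\varphi=\delta_{\varphi_k}$ on $E$, by (S2) it suffices to prove that $E(x)=E$.

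We have $x\in B\subset\operatorname{int}W$. The nonnegative function $\varphi-\varphi_{k+1}$ vanishes at $x$. So $\varphi$ and $\varphi_{k+1}$ have the same tangent affine function $\ell$ at $x$, and
$$\ell\le\varphi_{k+1}\le\varphi\quad\text{on }W.$$
If $y\in E(x)$, then $\varphi_{k+1}=\ell$ at both $x$ and $y$, so $\Delta\varphi_{k+1}(x,y)=0$. Since $E\in\mathcal P_{k+1}$, (S1) gives $y\in E$.

Conversely, $\varphi=\varphi_k$ is constant on the convex set $E$. So for $y\in E$ we have $\varphi(y)=\varphi(x)$ and $\langle\nabla\varphi(x),y-x\rangle=0$. Hence $y\in E(x)$. ∎

**Corollary 4.** *Let $\sigma\in\{-1,0\}$, let $\varphi$ be as in Theorem 2, and put $K=\{\delta_\varphi\ge0\}$. For each $s\in Y^*$, the set $M_s$ of minimizers of $\varphi-s$ over $K$ is nonempty and convex. Either $\delta_\varphi$ vanishes identically on $M_s$, or it has exactly one zero in $M_s$.*

*Proof.* The function $\delta_\varphi$ is concave, so $K$ is convex. It is also weakly compact and contains $0$. Hence $M_s$ is nonempty and convex.

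Suppose that $x\in M_s$ and $\delta_\varphi(x)>0$. Then $x\in\operatorname{int}K$, so $\nabla\varphi(x)=s$. Therefore $M_s=E(x)\cap K=E(x)$, and Theorem 2 applies. ∎

## 4. Bregman distances

### Proof of Theorem B

For $x\in Y$ put $\tilde f(x)=D(x_0+x,x_0)$, and let $B=\{\tilde f\le R\}=B_R-x_0$. An lsc convex function on a Banach space is locally Lipschitz on the interior of its domain. So $\tilde f$ satisfies the assumptions of Section 3. It is also strictly convex on $B$.

For $y\in U$ and $x\in Y$,
$$D(x_0+x,y)=\tilde f(x)-\langle s,x\rangle+D(x_0,y),\qquad s=\big(\nabla f(y)-\nabla f(x_0)\big)\big|_Y.$$
It therefore suffices to find suitable subsets of $B$ on which $\tilde f-s$ has a unique maximizer, respectively a unique minimizer, for every $s\in Y^*$.

Put $r_0=(r+R)/2$. We apply Theorem 2 to $\tilde f$, with $r_0$ in place of $r$, with any $m$, and with any $0<\varepsilon<(R-r)/2$. Write $\delta=\delta_\varphi$.

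*Part 1.* Take $\sigma=-1$. The set $K=\{x\in W:\tilde f(x)+\varphi(x)\le r_0\}$ is closed and convex, and $\{\tilde f\le r\}\subset K\subset B$. On $K$,
$$\tilde f-s=r_0-(\varphi+s)-\delta.\tag{12}$$
If $\delta$ vanishes identically on $M_{-s}$, then $\tilde f-s$ is constant on this convex set. By strict convexity, $M_{-s}$ is then a singleton.

So in both cases of Corollary 4, exactly one point of $K$ both minimizes $\varphi+s$ and has $\delta=0$. Since $\delta\ge0$ on $K$, (12) shows that this point is the unique maximizer of $\tilde f-s$ on $K$. Take $C=x_0+K$.

*Part 2.* Take $\sigma=1$. On $B$ define the convex function $h=\max(\tilde f,r_0+\varphi)$, and put
$$A_0=\{x\in B:\delta(x)\le0\}=\{x\in B:h(x)=\tilde f(x)\}.$$
This set is closed, contains $\{\tilde f=R\}$, and is disjoint from $\{\tilde f\le r\}$. By (Ray), the point $0\notin A_0$ lies between two points of $A_0$. So $A_0$ is not convex.

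The set $M$ of minimizers of $h-s$ on the weakly compact set $B$ is nonempty and convex. If $M\subset A_0$, then $\tilde f-s$ is constant on $M$, so $M$ is a singleton.

Otherwise there is $x\in M$ with $\delta(x)>0$. Then $x\in\operatorname{int}B$ and $h=r_0+\varphi$ near $x$, so $\nabla\varphi(x)=s$. Let $\ell$ be the tangent affine function of $\varphi$ at $x$. On $B$ we have
$$h\ge r_0+\varphi\ge r_0+\ell.$$
By Theorem 2, equality holds throughout exactly on $E(x)$. Hence $M=E(x)$, which meets $A_0$ in exactly one point.

In both cases $M\cap A_0$ is a single point. Since $h=\tilde f$ on $A_0$, this point is the unique minimizer of $\tilde f-s$ on $A_0$. Take $A=x_0+A_0$. ∎

### Proof of Theorem A

If $\dim X<\infty$, statements 2 and 3 follow from Proposition 1 and (1).

Let $\dim X=\infty$. We first find a small Bregman ball. Reflexive spaces are Asplund spaces: a continuous convex function on a nonempty open convex subset is Fréchet differentiable on a dense set [11]. So $f^*$ is Fréchet differentiable at some $s_0\in U^*$. Put $x_0=\nabla f^*(s_0)\in U$.

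If $D(x,x_0)\le R$, $\|w\|\le1$ and $t>0$, the Fenchel–Young inequality gives
$$\langle w,x-x_0\rangle\le\frac{f^*(s_0+tw)-f^*(s_0)-t\langle w,x_0\rangle}{t}+\frac Rt.$$
The first term on the right tends to $0$ as $t\downarrow0$, uniformly in $w$. Hence the diameter of $\{D(\cdot,x_0)\le R\}$ tends to $0$ as $R\downarrow0$. For small $R>0$, this set lies in a bounded open subset of $U$ on which $f$ is Lipschitz.

Apply Theorem B with any closed separable infinite-dimensional subspace $Y$. We obtain a closed bounded convex left Klee set on which $\nabla f$ is bounded. It contains a neighbourhood of $x_0$ in $x_0+Y$, so it is not a singleton.

The same result for $f^*$ gives a non-singleton weakly compact left Klee set $C'\subset U^*$ on which $\nabla f^*$ is bounded. By (1), $C=\nabla f^*(C')$ is a bounded non-singleton right Klee set for $f$.

It remains to see that $C$ is closed. Let $c_i=\nabla f^*(s_i)\to c$ with $s_i\in C'$. We may assume that $s_i\rightharpoonup s\in C'$. Passing to the limit in $f(x)\ge f(c_i)+\langle s_i,x-c_i\rangle$, using lower semicontinuity, gives $s\in\partial f(c)$. Hence $c=\nabla f^*(s)\in C$. ∎

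## 5. Norms: proof of Theorem C

Let $Y$ be a closed separable infinite-dimensional subspace of $X^*$. If $X$ is separable, take $Y=X^*$. Apply Theorem 2 on $Y$ with
$$f=\|\cdot\|,\quad r=1,\quad R=2,\quad W=3B_Y,\quad\sigma=0,\quad m=2.$$
For $x\in X$ put
$$\psi(x)=\max_{u\in B_Y}\big(\langle u,x\rangle-\varphi(u)\big),$$
and let $T(x)$ be the set of maximizers of norm one. By Corollary 4, $T(x)$ is a nonempty convex subset of the unit sphere.

Since $X$ is reflexive and strictly convex, for each unit $u\in X^*$ there is a unique unit vector $J(u)\in X$ with $\langle u,J(u)\rangle=1$. If $u,w\in T(x)$, then both take the value $1$ at $J(\frac{u+w}2)$. So $J$ is constant on $T(x)$. Call its value $e(x)$.

The function $\psi$ is convex, nonnegative and $1$-Lipschitz. With $|x|_Y=\sup_{u\in B_Y}\langle u,x\rangle$, we have
$$|x|_Y-\varepsilon\le\psi(x)\le|x|_Y.\tag{13}$$

*Part 1.* We follow [1, Proposition 2.1]. The set $A=\{\psi\ge1\}$ is closed and has convex complement. By (13), it omits $0$ and contains $\pm x$ whenever $|x|_Y\ge1+\varepsilon$. So it is not convex. If $Y=X^*$, (13) also gives the stated inclusions.

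Each point of $A$ is its own unique nearest point. Let $x\notin A$, and put $d=1-\psi(x)>0$. Since $\psi$ is $1$-Lipschitz, $\operatorname{dist}(x,A)\ge d$. Testing with any $u\in T(x)$ gives $\psi(x+d\,e(x))\ge1$. So $x+d\,e(x)$ is a nearest point.

Let $y\in A$ satisfy $\|y-x\|=d$, and take $w\in T(y)$. Then
$$1\le\psi(y)=\big(\langle w,x\rangle-\varphi(w)\big)+\langle w,y-x\rangle\le\psi(x)+d=1.$$
Hence $w\in T(x)$ and $\langle w,y-x\rangle=d$. Thus $y=x+d\,e(x)$.

*Part 2.* Here $Y=X^*$. By the duality of the moduli of smoothness and convexity [7, Chapter IV], $2$-uniform smoothness of $X$ is equivalent to the existence of $\kappa>0$ with
$$\big\|\tfrac{u+w}2\big\|\le1-\kappa\|u-w\|^2\quad\text{for all unit }u,w\in X^*.$$
It follows that $\langle w,J(u)\rangle\le1-2\kappa\|u-w\|^2$. We may assume from the start that $\varepsilon\le4\kappa$. Put
$$C=\{c\in X:-\langle w,c\rangle\le1-\varphi(w)\ \text{ for all unit }w\in X^*\}.$$
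This set is closed and convex, and $(1-\varepsilon)B_X\subset C\subset B_X$.

For a unit $u\in X^*$ define
$$z=\nabla\varphi(u)\in X,\qquad p=1+\langle u,z\rangle-\varphi(u),\qquad c_u=z-pJ(u).$$
Convexity and $\varphi(0)=0$ give $p\ge1$. Since $\|\varphi\|_2\le\varepsilon$, Taylor's formula gives, for every unit $w$,
$$
\begin{aligned}
-\langle w,c_u\rangle&\le1-\varphi(u)-\langle w-u,z\rangle-2\kappa\|w-u\|^2\\
&\le1-\varphi(w)+\big(\tfrac\varepsilon2-2\kappa\big)\|w-u\|^2\ \le\ 1-\varphi(w).
\end{aligned}
$$
So $c_u\in C$. Moreover $-\langle u,c_u\rangle=1-\varphi(u)$.

Let $x\in X$ and $c\in C$, and choose a unit $w$ with $\langle w,x-c\rangle=\|x-c\|$. Then
$$\|x-c\|\le1+\langle w,x\rangle-\varphi(w)\le1+\psi(x).$$
For $u\in T(x)$ we have $\langle u,x-c_u\rangle=1+\psi(x)$, so this bound is attained. If $c$ attains it, then $w\in T(x)$, and hence $x-c=(1+\psi(x))\,e(x)$. So the farthest point exists and is unique. ∎

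## 6. Scope

Theorem A decides the singleton question for all Legendre functions on all reflexive spaces. Two related cases are not decided here. One is the Bregman problem in spaces with no infinite-dimensional reflexive subspace, such as $c_0$ and $\ell_1$. The other is the farthest point problem for the norms of $\ell_p$ and $L_p$ with $1<p<2$.
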